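# Hitchin affine actions are not proper: a proof by Rolle's argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danciger and Zhang proved that a closed surface group cannot act properly on affine space with Hitchin linear part, and Labourie gave a second proof. We deduce the theorem in about two pages from the basic properties of the Hitchin limit curve. The decisive step is that a continuous real function with equal values at the ends of an interval is not locally injective.

## 1. Introduction

Let $\Gamma$ be the fundamental group of a closed oriented surface of genus at least $2$. Let $\Gamma$ act affinely on $V=\mathbb R^n$, $n\ge 2$, with linear part $\rho:\Gamma\to \mathrm{GL}(V)$. The action is *proper* if every compact set meets only finitely many of its translates, counted by group elements.

We call $\rho$ *Hitchin* if its projectivization can be deformed to the composition of a discrete faithful representation $\Gamma\to\mathrm{PSL}_2(\mathbb R)$ with the irreducible representation $\mathrm{PSL}_2(\mathbb R)\to\mathrm{PSL}_n(\mathbb R)$. We do not assume $\det\rho=1$.

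**Theorem** (Danciger–Zhang). *If $\rho$ is Hitchin, the affine action is not proper.*

### Previous proofs

The essential case in dimension $3$ is due to Mess [Me], with another proof by Goldman and Margulis [GM]. Labourie [L1] treated Fuchsian linear parts in all dimensions. I know of two proofs of the general theorem, and they are the two cited in the recent accounts [Gh, BCS].

Both reduce to $\mathrm{SO}(p,p-1)$ by Guichard's classification of Zariski closures of Hitchin representations. Both then view the affine action as an infinitesimal deformation into $\mathrm{SO}(p,p)$, and apply the properness criterion in terms of Margulis invariants from [GLM, GT]. They differ in the main step.

* Danciger and Zhang [DZ] use Fock–Goncharov positivity to show that the deformed representations are not Anosov in $\mathrm{PSL}_{2p}(\mathbb R)$ with respect to the stabilizer of a $p$-plane.
* Labourie [L3], in the shorter of the two proofs, shows that a limit curve of the deformation is $C^1$. He then uses Sinai–Ruelle–Bowen measures, analyticity of entropy and Abramov's formula to find a measure with zero Margulis invariant.

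### What is new

The contribution of this note is a proof that uses none of the tools just listed. It works with the given action alone. Apart from elementary hyperbolic geometry, it quotes one result: Labourie's 2006 theorem on the limit curve of a Hitchin representation [L2]. The earlier proofs also rely on that paper.

Two preparatory lemmas (§3) attach an affine subspace to each point of the circle at infinity. The new argument is in §4. Intersecting these subspaces gives an equivariant map $F$ from triples of boundary points to $V$. Rolle's argument then produces degenerating triples on which $F$ stays bounded, which contradicts properness.

Several ingredients have precedents. The observation about the eigenvalue $1$ also starts both earlier proofs. Separating fixed points by multiplying by a fixed group element is a standard device, as in [AMS]. Lemma 2 is a one-sided form of the neutralized sections of [GLM, GT]. Danciger and Zhang remark that Property (H) below could replace positivity in the part of their $\mathrm{SO}(p,p)$ argument needed for the theorem.

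## 2. Setting

Realize $\Gamma$ as a torsion-free cocompact group of orientation-preserving isometries of the hyperbolic plane $(\mathbb H,d)$. Fix $o\in\mathbb H$. The letter $C$ denotes constants that may change from line to line.

Choose a continuous compactly supported function $\theta\ge0$ on $\mathbb H$ with $\sum_\gamma\theta(\gamma^{-1}p)=1$ for all $p$. Put
$$
f(p)=\sum_{\gamma}\theta(\gamma^{-1}p)\,(\gamma\cdot 0),\qquad 
|v|_p^2=\sum_\gamma\theta(\gamma^{-1}p)\,|\rho(\gamma)^{-1}v|^2 .
$$
This gives a continuous map $f:\mathbb H\to V$ and a continuous family of Euclidean norms on $V$. They satisfy $f(\gamma p)=\gamma\cdot f(p)$ and $|\rho(\gamma)v|_{\gamma p}=|v|_p$. By cocompactness, for each $R$ there is $C_R$ such that
$$
d(p,q)\le R\quad\Longrightarrow\quad |v|_q\le C_R|v|_p\ \text{ for all } v,\quad\text{and}\quad |f(q)-f(p)|_p\le C_R. \tag{1}
$$

Here is the result we quote.

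**Labourie's theorem** ([L2, Theorem 4.1]). *If $\rho$ is Hitchin, there is a continuous $\rho$-equivariant family of complete flags $0=\xi^0(x)\subset\xi^1(x)\subset\dots\subset\xi^n(x)=V$, for $x\in\partial\mathbb H$, with the following properties for $1\le i\le n-1$.*

**(T)** *For $x\ne z$, we have $V=\xi^i(x)\oplus\xi^{n-i}(z)$.*

**(H)** *For distinct $x,y,z$, we have*
$$V=\big(\xi^i(x)\cap\xi^{n+1-i}(z)\big)\oplus\xi^i(y)\oplus\xi^{n-1-i}(z).$$

**(D)** *There are $\varepsilon,C>0$ such that, for all $p\neq q$ in $\mathbb H$,*
$$a_{i+1}(p,q)-a_i(p,q)\ge\varepsilon\, d(p,q)-C .$$

The functions $a_1,\dots,a_n$ in (D) are defined as follows. Let $z$ and $x$ be the backward and forward endpoints of the geodesic passing through $p$ and then $q$. By (T), $V$ is the direct sum of the lines
$$L_i=L_i(p,q)=\xi^i(x)\cap\xi^{n+1-i}(z),\qquad 1\le i\le n,$$
and $\xi^i(x)=L_1\oplus\dots\oplus L_i$. Set
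$$a_i(p,q)=\log\big(|v|_q/|v|_p\big)\qquad\text{for }0\ne v\in L_i .$$

Properties (T) and (D) express that $\rho$ is Anosov. Indeed, (D) says that the geodesic flow contracts the line bundles $\mathrm{Hom}(L_{i+1},L_i)$. This depends only on the projectivization of $\rho$, and by compactness it does not depend on the choice of norms. Statement (H) is Labourie's Property (H).

The $a_i$ are continuous, and $a_i(q,p)=-a_{n+1-i}(p,q)$. Since the unit tangent bundle of $\Gamma\backslash\mathbb H$ is compact, the splitting is uniformly transverse. That is, if $v=\sum v_i$ with $v_i\in L_i(p,q)$, then
$$
C^{-1}|v|_r^2\le\sum_i|v_i|_r^2\le C|v|_r^2\qquad\text{for } r\in\{p,q\}. \tag{2}
$$

**From now on, suppose for contradiction that $\rho$ is Hitchin and the action is proper.**

## 3. The affine limit curve

Write $\operatorname{dist}_p$ for distance in the norm $|\cdot|_p$.

**Lemma 1.** *The dimension is odd, $n=2k+1$. For all $p\in\mathbb H$, $x\in\partial\mathbb H$, $v\in V$ and $q$ on the ray $[p,x)$,*
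$$
\operatorname{dist}_p\big(v,\xi^{k+1}(x)\big)\le Ce^{-\varepsilon d(p,q)}\,|v|_q . \tag{3}
$$

*Proof.* Let $\sigma(p,q)$ be the minimum of $|\log s|$ over the singular values $s$ of the identity map $(V,|\cdot|_p)\to(V,|\cdot|_q)$. The function $\sigma$ is $\Gamma$-invariant. Changing the norms by bounded factors changes singular values by bounded factors. This has two consequences.

1. By (1), $\sigma$ changes by a bounded amount when $p$ and $q$ move a bounded distance.
2. By (2), $\sigma=\min_i|a_i|+O(1)$. Indeed, once the $L_i$ are declared orthogonal for both norms, the singular values are the $e^{a_i}$.

An element $\gamma\ne1$ has infinite order, so by properness it has no fixed point in $V$. Hence $1$ is an eigenvalue of $\rho(\gamma)$. If $p$ lies on the axis of $\gamma$, then $\rho(\gamma)$ preserves each line $L_i(p,\gamma p)$, so it acts trivially on one of them. Thus some $a_i(p,\gamma p)$ vanishes, and $\sigma(p,\gamma p)\le C$.

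We claim that $\sigma$ is bounded. Otherwise, by cocompactness, $\sigma(o,\gamma_jo)\to\infty$ for some sequence $\gamma_j$ in $\Gamma$. After passing to a subsequence, $\gamma_jo\to x$ and $\gamma_j^{-1}o\to z$ with $x,z\in\partial\mathbb H$. We may assume $x\ne z$, by replacing $\gamma_j$ with $\gamma_j\beta$ for a fixed $\beta\in\Gamma$ such that $\beta^{-1}z\neq x$. The two fixed points of $\gamma_j$ then tend to $x$ and $z$, so its axis contains a point $p_j$ at bounded distance from $o$. Therefore $\sigma(o,\gamma_jo)=\sigma(p_j,\gamma_jp_j)+O(1)$ is bounded, a contradiction.

So $\min_i|a_i|\le M$ everywhere, for some $M$. By (D), for large $R$ we have $a_{i+1}-a_i>2M$ on the connected set
$$\Omega=\{(p,q):d(p,q)\ge R\}.$$
The closed subsets $\{|a_i|\le M\}$ of $\Omega$ are therefore disjoint and cover $\Omega$. So exactly one of them, say the $m$-th, is nonempty. Exchanging $p$ and $q$ gives $m=n+1-m$. Thus $n=2k+1$ and $m=k+1$, with $k\ge1$.

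By (D) again, $a_i\ge\varepsilon d-C$ on $\Omega$ for every $i>k+1$. For $(p,q)\in\Omega$, this and (2) give
$$
\operatorname{dist}_p\big(v,\xi^{k+1}(x)\big)\le\sum_{i>k+1}|v_i|_p=\sum_{i>k+1}e^{-a_i(p,q)}|v_i|_q\le Ce^{-\varepsilon d(p,q)}|v|_q .
$$
For $d(p,q)\le R$, inequality (3) follows from (1). ∎

**Lemma 2.** *There is a continuous family of affine subspaces $A(x)\subset V$, for $x\in\partial\mathbb H$, such that $A(x)$ is a translate of $\xi^{k+1}(x)$ and $A(\gamma x)=\gamma\cdot A(x)$.*

*Proof.* Let $r$ be a unit-speed geodesic ray ending at $x$. By (1) and (3),
$$
\operatorname{dist}_{r(0)}\big(f(q)-f(r(t)),\ \xi^{k+1}(x)\big)\le Ce^{-\varepsilon t}\qquad\text{whenever } d(q,r(t))\le1. \tag{4}
$$
Take $q=r(t')$ with $t\le t'\le t+1$ and sum a geometric series. We find that the image of $f(r(t))$ in $V/\xi^{k+1}(x)$ converges as $t\to\infty$, with error at most $Ce^{-\varepsilon t}$. The limit is a coset of $\xi^{k+1}(x)$, which we call $A(x)$.

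Any other ray ending at $x$ eventually stays within distance $1$ of $r$, so by (4) it gives the same limit. Equivariance of $A$ now follows from that of $f$ and $\xi$. Along the rays starting at $o$ the convergence is uniform in $x$, so $A$ is continuous. ∎

## 4. Proof of the theorem

**A map on triples.** Let $x,y,z\in\partial\mathbb H$ be distinct. By (T), $A(x)\cap A(z)$ is an affine line and $A(y)+\xi^{k-1}(z)$ is an affine hyperplane. Property (H) with $i=k+1$ says exactly that they are transverse. So they meet in a single point
$$
F(x,y,z)=A(x)\cap A(z)\cap\big(A(y)+\xi^{k-1}(z)\big).
$$
The map $F$, from the space of distinct triples to $V$, is continuous and equivariant.

**A real function.** Fix a distinct triple $(x_0,y_0,z)$ and take $F(x_0,y_0,z)$ as the origin of $V$. Then $A(z)=\xi^{k+1}(z)$. For $x\ne z$, property (T) shows that $A(x)$ meets $\xi^k(z)$ in a single point $P(x)$, which depends continuously on $x$. Let
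$$
b(x)=P(x)\bmod\xi^{k-1}(z)\ \in\ \xi^k(z)/\xi^{k-1}(z)\cong\mathbb R .
$$
We claim that, whenever $x,y,z$ are distinct,
$$
F(x,y,z)=P(x)\iff b(x)=b(y). \tag{5}
$$
Indeed, $P(x)$ lies on the line $A(x)\cap A(z)$, and $P(y)$ lies in $A(y)$. So the left side of (5) holds exactly when
$$P(x)-P(y)\in\xi^{k+1}(y)+\xi^{k-1}(z).$$
Since $P(x)-P(y)\in\xi^k(z)$ and $\xi^k(z)\cap\xi^{k+1}(y)=0$, this is equivalent to $P(x)-P(y)\in\xi^{k-1}(z)$. This proves (5).

**Rolle's argument.** The origin lies in $A(x_0)\cap\xi^k(z)$, so $P(x_0)=0=F(x_0,y_0,z)$. By (5), $b(x_0)=b(y_0)$.

Let $I$ be the closed arc from $x_0$ to $y_0$ that avoids $z$. Then $b|_I$ attains an extremum at an interior point $w$. A continuous injective function on an interval is strictly monotone, so $b$ is not injective on any neighbourhood of $w$. Choose $x_j\ne y_j$ in $I$, both tending to $w$, with $b(x_j)=b(y_j)$. By (5),
$$
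F(x_j,y_j,z)=P(x_j)\in P(I).
$$

**Conclusion.** The space of distinct triples consists of two orbits of $\mathrm{PSL}_2(\mathbb R)$, so $\Gamma$ acts cocompactly on it. Write $(x_j,y_j,z)=\gamma_j\tau_j$ with $\gamma_j\in\Gamma$ and $\tau_j$ in a fixed compact set $T$ of distinct triples. Since $x_j$ and $y_j$ have the same limit, the triples $(x_j,y_j,z)$ leave every compact set. So the $\gamma_j$ take infinitely many values. But
$$\gamma_j\cdot F(\tau_j)=F(x_j,y_j,z)\in P(I).$$
Hence the compact set $K=F(T)\cup P(I)$ satisfies $\gamma_jK\cap K\ne\emptyset$ for every $j$. This contradicts properness and proves the theorem. ∎

**Remark.** Properties (T), (H) and (D) concern only the linear part, and they do not obstruct properness by themselves. They hold over the limit set of a Schottky subgroup of $\mathrm{SO}(2,1)$, and such groups can have proper affine deformations [Ma]. There the limit set is a Cantor set, and the step that fails is Rolle's argument.
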